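\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title[Product formulas for skew shapes]{Product formulas for skew shapes: Askey--Wilson progressions and two converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales, Pak and Panova gave a product formula for the number of standard Young tableaux of a six-parameter family of skew shapes $\la/b^a$, whose rows and columns form arithmetic progressions. We extend it to an eight-parameter family built on Askey--Wilson progressions, such as triangular numbers, powers of two and Fibonacci numbers, and to some non-rectangular inner shapes. We then prove two converse theorems for rectangular inner shapes. Among the families cut out of two infinite sequences, ours are the only ones with a product formula, in a broad sense of the term. For the $q$-analogue, the original family cannot be enlarged by any family closed under lengthening the rows, apart from degenerate cases.
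\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
When a sum unexpectedly turns into a product, there are two things to ask: how far does this go, and why does it stop there? The first question is answered by finding formulas. The second is asked less often, since one must say what a product formula is before proving that there is none.

We take up both questions for the main theorem of Morales, Pak and Panova~\cite{MPP3}, which its authors regarded as an isolated coincidence \cite[\S9.2]{MPP3}. We obtain:

\smallskip
$\bullet$ \ a product formula for a family of skew shapes with two more parameters,

$\bullet$ \ a classification of the infinite families $\la/b^a$ with product formulas,

$\bullet$ \ a classification of the stretchable families $\la/b^a$ whose $q$-analogue is a product.

\subsection{Number of SYT of skew shape}\label{ss:intro-main}
Let $a,b\ge1$ and $c\ge0$. Take sets of integers
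$$\xi=\{1\le \xi_1<\dots<\xi_{a+c}\},\qquad \eta=\{0\le\eta_1<\dots<\eta_{b+c}\}.$$
Let $\la=\la(\xi,\eta)$ be the partition which contains the rectangle $R=(b+c)^{a+c}$, does not contain the cell $(a+c+1,b+c+1)$, and has
$$\la_{a+c+1-i}=b+c+\xi_i-i,\qquad \la'_{b+c+1-j}=a+c+\eta_j-j+1 .$$
Its hook-lengths in $R$ are the sums $\xi_i+\eta_j$. Every $\la\supseteq b^a$ arises from a unique triple $(c,\xi,\eta)$. Put $n=|\la/b^a|$, and write the number of standard Young tableaux of shape $\la/b^a$ as
$$
f^{\la/b^a}\,=\,\frac{n!}{\prod_{u\in\la}h_\la(u)}\cdot Z_{a,b}(\xi,\eta).
$$
Thus $Z_{a,b}$ is the correction to the hook-length formula.

Theorem~4.1 of~\cite{MPP3} says that if $\xi$ and $\eta$ are arithmetic progressions with the same difference, then
\begin{equation}\label{eq:MPP}
Z_{a,b}(\xi,\eta)\,=\,\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}\,(\xi_i+\eta_{j+c}).
\end{equation}
This contains formulas of DeWitt~\cite{DeW} and Kim--Oh~\cite{KO}. Kim and Yoo~\cite{KY} later refined it by the trace statistic, and proved formulas for a shifted family and a non-rectangular family. In all of these the boundaries are piecewise linear, and we know of no larger family than~\eqref{eq:MPP} with rectangular inner shape.

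Fix $\tau\in\mathbb Q\setminus\{-2,-1,0,1\}$. We call two complex sequences $(x_p)_{p\in\zz}$ and $(y_p)_{p\in\zz}$ \emph{$\tau$-compatible} if, for some $\kappa$, both satisfy
\begin{equation}\label{eq:rec}
z_{p-1}+z_{p+1}=\tau z_p+\kappa,
\end{equation}
and both give the same value to
\begin{equation}\label{eq:inv}
z_p^2+z_{p+1}^2-\tau z_pz_{p+1}-\kappa(z_p+z_{p+1}).
\end{equation}
By~\eqref{eq:rec}, the quantity~\eqref{eq:inv} does not depend on~$p$. The solutions of~\eqref{eq:rec} are the \emph{Askey--Wilson progressions}. Write $\tau=\rho+\rho^{-1}$ and
$$[k]:=\frac{\rho^{k/2}-\rho^{-k/2}}{\rho^{1/2}-\rho^{-1/2}},\qquad\text{with } [k]:=k \text{ when } \tau=2 .$$
Our restriction on $\tau$ ensures that $[k]\ne0$ for $k\ge1$.

\begin{thm}\label{thm:main}
Let $(x_p)$ and $(y_p)$ be $\tau$-compatible. Suppose that $\xi=\{x_1,\dots,x_{a+c}\}$ and $\eta=\{-y_1,\dots,-y_{b+c}\}$, in any order. Then
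$$
Z_{a,b}(\xi,\eta)\,=\,\prod_{i=1}^a\prod_{j=1}^b\frac{[i+j+c-1]}{[i+j-1]}\,M_{j-i},
\qquad\text{where}\quad M_e:=\frac1{[a+c]}\sum_{p=1}^{a+c}(x_p-y_{p+e}).
$$
\end{thm}

Each $M_e$ has a closed form with at most two factors, see~\eqref{eq:avg}. The eight parameters are $a,b,c,\tau,x_1,x_2,y_1,y_2$; they determine~$\kappa$, and the only requirement is that the resulting terms be distinct integers of the right sign. The case $\tau=2$, $\kappa=0$ is~\eqref{eq:MPP}. Here are three other cases.

\begin{cor}[triangular numbers]\label{cor:tri}
Let $m\ge b+c$, $\xi_i=\binom{m+i}2-\binom{b+c}2$ and $\eta=\bigl\{\binom{b+c}2-\binom j2: 1\le j\le b+c\bigr\}$. Then
$$Z_{a,b}(\xi,\eta)=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}\cdot\frac{(m+i-j)(m+a+c+j-i)}2\,.$$
\end{cor}

For instance, $a=b=2$, $c=1$, $m=3$ gives the shape $(12,8,5,2)/(2,2)$, with $Z=34020$.

\begin{cor}[powers of two]\label{cor:two}
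Let $\xi_i=2^{i-1}$ and $\eta_j=2^{j-1}$. Then
$$Z_{a,b}(\xi,\eta)=\prod_{i=1}^a\prod_{j=1}^b\frac{2^{i+j+c-1}-1}{2^{i+j-1}-1}\,\bigl(2^{i-1}+2^{j-1}\bigr).$$
\end{cor}

\begin{cor}[Fibonacci numbers]\label{cor:fib}
Let $\xi_i=F_{2i}$ and $\eta_j=F_{2j}$. Put $\varphi=(1+\sqrt5)/2$ and $[k]=\varphi^k-\varphi^{-k}$. Then
$$Z_{a,b}(\xi,\eta)=\prod_{i=1}^a\prod_{j=1}^b\frac{[i+j+c-1]\,[i+j+c]}{[i+j-1]}\cdot\frac{\varphi^{i-j}+\varphi^{j-i}}{\sqrt5}\,.$$
\end{cor}

Theorem~\ref{thm:flat} is a version for other inner shapes. The summation behind these formulas is known; what is new is that hook-lengths of partitions realize it (see~\S\ref{ss:hist}).

\subsection{Families with product formulas}
A positive function $F$ on a subset of $\zz^m$ is of \emph{product type} if
$$F(v)=\psi_1(L_1(v))\cdots\psi_t(L_t(v))$$
for finitely many integer linear forms $L_s$ and \emph{arbitrary} functions $\psi_s:\zz\to\mathbb R_{>0}$. This covers all products and quotients of factorials, superfactorials and their $q$-analogues evaluated at affine forms. The class is closed under products, quotients and integer affine substitutions.

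Now take infinite integer sequences $1\le\xi_1<\xi_2<\cdots$ and $0\le\eta_1<\eta_2<\cdots$. For $a,b,c\ge1$ and $k,l\ge0$, let
$$Z(a,b,c,k,l):=Z_{a,b}\bigl(\{\xi_{k+1},\dots,\xi_{k+a+c}\},\,\{\eta_{l+1},\dots,\eta_{l+b+c}\}\bigr).$$
For $\xi_i=i$ and $\eta_j=j-1$, these are the five-parameter shapes of Kim and Oh.

\begin{thm}\label{thm:conv}
The following are equivalent:
\begin{enumerate}
\item $Z(a,b,c,k,l)$ is of product type;
\item $(\xi_i)$ and $(-\eta_j)$ extend to $\tau$-compatible sequences, for some $\tau$;
\item either $(\xi_i)$ and $(\eta_j)$ are arithmetic progressions with the same difference, or
$$\xi_i=A\rho^i+B\rho^{-i}+C,\qquad \eta_j=A'\rho^j+B'\rho^{-j}-C$$
for real constants with $\rho>1$ and $AB=A'B'$.
\end{enumerate}
\end{thm}

In other words, Theorem~\ref{thm:main} accounts for every product formula of this kind. Quadratic progressions are absent from~(3) because they cannot be continued indefinitely in both the rows and the columns.

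\subsection{The $q$-analogue}
Call a skew shape $\pi$ \emph{cyclotomic} if every nonzero root of the rational function $s_\pi(1,q,q^2,\dots)$ is a root of unity. This holds whenever $s_\pi(1,q,q^2,\dots)$ is, up to a monomial, a product of factors $(1-q^i)^{\pm1}$. The shapes in~\eqref{eq:MPP} are cyclotomic by \cite[Thm.~4.2]{MPP3}, and they remain so if the top $a+c$ rows are all lengthened by $d$ cells. This property characterizes them.

\begin{thm}\label{thm:q}
Let $a,b,c\ge1$ with $(a,b)\ne(1,1)$, and let $\xi,\eta$ be finite sets as in~\S\ref{ss:intro-main}. If $\la(\xi+d,\eta)/b^a$ is cyclotomic for infinitely many $d\ge0$, then $\xi$ and $\eta$ are arithmetic progressions with the same difference.
\end{thm}

Both exclusions are needed, see~\S\ref{ss:hyp}.

\subsection{Structure of the paper}
Section~\ref{sec:not} collects background. Section~\ref{sec:multi} evaluates factorial Schur functions on compatible sequences, and Section~\ref{sec:prod} derives the product formulas. Theorems~\ref{thm:conv} and~\ref{thm:q} are proved in Sections~\ref{sec:conv} and~\ref{sec:q}. Section~\ref{sec:fin} contains attributions and says what remains open.

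\section{Notation and Background}\label{sec:not}

\subsection{Excited diagrams}
The \emph{content} of a cell $u=(i,j)$ is $e(u)=j-i$. An \emph{excited move} replaces a cell $(i,j)$ of a set $D\subseteq\la$ by $(i+1,j+1)$, provided that $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ lie in $\la\setminus D$. The sets reachable from $\mu$ are the \emph{excited diagrams} of $\la/\mu$. Put
$$G_{\la/\mu}(x\,|\,y):=\sum_D\prod_{(i,j)\in D}(x_i-y_j),$$
summed over excited diagrams. For $x_i=\la_i-i+1$ and $y_j=j-\la'_j$ we have $x_i-y_j=h_\la(i,j)$. With these values, Naruse's formula~\cite{Nar} and its $q$-analogue~\cite{MPP1} read
\begin{equation}\label{eq:NHLF}
f^{\la/\mu}=\frac{|\la/\mu|!\;G_{\la/\mu}(x\,|\,y)}{\prod_{u\in\la}h_\la(u)},\qquad
s_{\la/\mu}(1,q,q^2,\dots)=\frac{\pm q^{N}\,G_{\la/\mu}(q^x\,|\,q^y)}{\prod_{u\in\la}(1-q^{h_\la(u)})}
\end{equation}
for some integer $N$; see \cite[\S3.1]{MPP3}.

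\subsection{Factorial Schur functions}
For $\ell(\mu)\le r$, the factorial Schur function has two expressions~\cite{Mac}:
\begin{equation}\label{eq:fschur}
s_\mu(x_1,\dots,x_r\,|\,y)=\frac{\det\bigl[(x_p-y_1)\cdots(x_p-y_{\mu_j+r-j})\bigr]_{p,j=1}^r}{\prod_{p<p'}(x_p-x_{p'})}
=\sum_T\prod_{u\in\mu}\bigl(x_{T(u)}-y_{T(u)+e(u)}\bigr).
\end{equation}
Here $T$ runs over semistandard tableaux of shape $\mu$ with entries in $\{1,\dots,r\}$.

Call $\la/\mu$ \emph{flat of height $r$} if the diagonal through each removable corner of $\mu$ has its last cell of $\la$ in row~$r$. Recording the row in which each cell of $\mu$ ends up identifies excited diagrams with semistandard tableaux of shape $\mu$ in which each corner entry is at most the last row of its diagonal \cite[\S2.7]{MPP3}. Therefore
\begin{equation}\label{eq:flat}
G_{\la/\mu}(x\,|\,y)=s_\mu(x_1,\dots,x_r\,|\,y)\qquad\text{if $\la/\mu$ is flat of height $r$.}
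\end{equation}

\subsection{Rectangles}
The shape $\la(\xi,\eta)/b^a$ is flat of height $a+c$. Let $X=\{x_1,\dots,x_{a+c}\}$, $Y=\{y_1,\dots,y_{b+c}\}$ and $P_Y(x)=\prod_{y\in Y}(x-y)$. For $\mu=b^a$, column operations turn the rows of the determinant in~\eqref{eq:fschur} into
$$\bigl(x^{a-1}P_Y(x),\dots,P_Y(x),\,x^{c-1},\dots,1\bigr),\qquad x\in X.$$
Laplace expansion then gives Sylvester's sum:
\begin{equation}\label{eq:syl}
G_{a,b}(X\,|\,Y):=s_{b^a}(x_1,\dots,x_{a+c}\,|\,y)=\sum_{J\subseteq X,\ |J|=c}\ \prod_{x\in X\setminus J}\frac{P_Y(x)}{\prod_{x'\in J}(x-x')}\,.
\end{equation}
In particular, $G_{a,b}$ is symmetric in $X$ and in $Y$, as in \cite{MPP3,PP}. If $c\ge1$, an element common to $X$ and $Y$ can be deleted from both, which lowers $c$ by one. Transposing diagrams gives $G_{a,b}(X\,|\,Y)=G_{b,a}(-Y\,|-X)$.

For $\la(\xi,\eta)$, the numbers $\la_i-i+1$ and $j-\la'_j$ are the elements of $\xi$ and of $-\eta$, all shifted by $b-a$. So \eqref{eq:NHLF} gives
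\begin{equation}\label{eq:ZG}
Z_{a,b}(\xi,\eta)=G_{a,b}(\xi\,|-\eta).
\end{equation}
We need two special cases of the tableau sum. The second one, where $b=c=1$, telescopes:
\begin{equation}\label{eq:small}
Z_{1,1}(\xi,\eta)=\sum_i\xi_i+\sum_j\eta_j,\qquad
Z_{a,1}(\xi,\{\eta_1,\eta_2\})=\frac{\prod_i(\xi_i+\eta_2)-\prod_i(\xi_i+\eta_1)}{\eta_2-\eta_1}\,.
\end{equation}

\subsection{Exponential polynomials}
An \emph{exponential polynomial} is a sequence $k\mapsto\sum_\alpha P_\alpha(k)\alpha^k$, where $\alpha$ runs over a finite subset of $\cc^*$ and the $P_\alpha$ are polynomials. These are the solutions of linear recurrences with constant coefficients whose first and last coefficients are nonzero. The $P_\alpha$ are determined by the values at large~$k$.

\section{Multivariate identity}\label{sec:multi}

\subsection{Compatible sequences}
Let $(x_p)$ and $(y_p)$ be $\tau$-compatible, with $(x_p)$ nonconstant. We claim that there are functions $\phi_1,\phi_2$ such that, for all $k,l\in\zz$ and $r\ge1$,
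\begin{equation}\label{eq:avg}
\frac1{[r]}\sum_{p=1}^r(x_{k+p}-y_{l+p})=\phi_1(k-l)\,\phi_2(k+l+r+1).
\end{equation}

If $\tau\ne2$, then $x_p=C+A\rho^p+B\rho^{-p}$ and $y_p=C+A'\rho^p+B'\rho^{-p}$, where $C=\kappa/(2-\tau)$. On $(x_p)$, the quantity~\eqref{eq:inv} equals $(4-\tau^2)AB-\kappa C$. So compatibility means $AB=A'B'$. Replacing $\rho$ by $\rho^{-1}$ if necessary, assume $A\neq0$. Summing geometric series gives~\eqref{eq:avg} with
$$\phi_1(s)=A\rho^{s/2}-A'\rho^{-s/2},\qquad \phi_2(s)=\rho^{s/2}-(B'/A)\,\rho^{-s/2}.$$

If $\tau=2$ and $\kappa\ne0$, then compatibility means $x_p=C+\frac\kappa2(p+\alpha)^2$ and $y_p=C+\frac\kappa2(p+\beta)^2$ with a common~$C$. Here $\phi_1(s)=\frac\kappa2(s+\alpha-\beta)$ and $\phi_2(s)=s+\alpha+\beta$.

If $\tau=2$ and $\kappa=0$, the sequences are arithmetic progressions whose differences agree up to sign. Then one of $\phi_1,\phi_2$ is linear and the other is~$1$.

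\subsection{A hook-content formula}
The next lemma is essentially known (see~\S\ref{ss:hist}). We prove it by identification of factors~\cite{Kra}, in a form that includes all degenerate cases.

\begin{lemma}\label{lem:key}
Let $(x_p)$ and $(y_p)$ be $\tau$-compatible, and let $\ell(\mu)\le r$. Then
\begin{equation}\label{eq:key}
s_\mu(x_1,\dots,x_r\,|\,y)=\prod_{u\in\mu}\frac{[r+e(u)]}{[h_\mu(u)]}\cdot\frac1{[r]}\sum_{p=1}^r\bigl(x_p-y_{p+e(u)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=[2]$. Then $\tau=\sigma^2-2$, and each $[k]$ is a polynomial in~$\sigma$. After clearing denominators, both sides are polynomials in $(\sigma,\kappa,x_0,x_1,y_0,y_1)$, which we let range over~$\cc^6$. Compatibility is a single equation of degree one in~$\kappa$. The coefficient $x_0+x_1-y_0-y_1$ of $\kappa$ does not divide the remaining terms, so the equation defines an irreducible hypersurface.

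It therefore suffices to treat a generic point, where
$$x_p=C+A\rho^p+wA^{-1}\rho^{-p},\qquad y_p=C+A'\rho^p+B'\rho^{-p},\qquad w=A'B'.$$
Fix generic $\rho,A',B'$. Both sides of~\eqref{eq:key} are Laurent polynomials in $A$, with exponents between $-|\mu|$ and $|\mu|$. On the left, the coefficient of $A^{|\mu|}$ is
$$s_\mu(\rho,\dots,\rho^r)=\rho^{|\mu|(r+1)/2}\prod_{u\in\mu}\frac{[r+e(u)]}{[h_\mu(u)]},$$
by the hook-content formula \cite[Thm.~7.21.2]{EC2}. By~\eqref{eq:avg}, the right side has the same top coefficient.

Let $m_e$ be the number of cells of $\mu$ with content~$e$. By~\eqref{eq:avg}, the right side vanishes to order $m_e$ at $A=A'\rho^e$ and at $A=B'\rho^{-e-r-1}$. This is a total of $2|\mu|$ zeros, so it remains to show that the left side has them too.

Suppose $m_e\ge1$, and put $e^-=\max(0,-e)$. At $A=A'\rho^e$ we have $x_p=y_{p+e}$ for all~$p$, and the denominator in~\eqref{eq:fschur} is nonzero. The $(p,j)$ entry of the determinant vanishes when $1\le p+e\le\mu_j+r-j$. In particular, it vanishes when $p>e^-$ and $\mu_j-j\ge e$. There are $m_e+e^-$ such columns~$j$, and they are supported in $e^-$ rows. So the matrix has corank at least $m_e$, and its determinant vanishes to order at least~$m_e$.

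Finally, the substitution $A\mapsto wA^{-1}\rho^{-r-1}$ exchanges $x_p$ and $x_{r+1-p}$, so it preserves the left side. It sends $A'\rho^e$ to $B'\rho^{-e-r-1}$, which gives the remaining zeros.
\end{proof}

\section{Skew shapes with product formulas}\label{sec:prod}

\subsection{Rectangular inner shapes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:ZG} and the symmetry of~\eqref{eq:syl}, we have $Z_{a,b}(\xi,\eta)=s_{b^a}(x_1,\dots,x_{a+c}\,|\,y)$. Apply Lemma~\ref{lem:key} with $r=a+c$. As $(i,j)$ runs over $b^a$, the hook-lengths form the multiset $\{i+j-1\}$, and the numbers $r+j-i$ form the multiset $\{i+j+c-1\}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tri}--\ref{cor:fib}]
Put $r=a+c$ and use~\eqref{eq:avg}.

For triangular numbers, take $x_p=\binom{m+p}2-\binom{b+c}2$ and $y_p=\binom p2-\binom{b+c}2$. Here $\tau=2$, $\kappa=1$, and $M_e=\frac12(m-e)(m+e+r)$.

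For powers of two, take $x_p=-y_p=2^{p-1}$. Here $\tau=5/2$, $[k]=2^{(1-k)/2}(2^k-1)$, and $M_e=2^{(r-1)/2}(1+2^e)$. The leftover powers of two combine to $2^{ab(a-1)/2}=\prod_{i,j}2^{i-1}$.

For Fibonacci numbers, take $x_p=-y_p=F_{2p}$. Here $\tau=3$ and $M_e=[r+1+e](\varphi^e+\varphi^{-e})/\sqrt5$.
\end{proof}

\subsection{Flat shapes}

\begin{thm}\label{thm:flat}
Let $\la/\mu$ be flat of height $r$, and let $e^*$ be the largest content of a removable corner of~$\mu$. Suppose there are $\tau$-compatible sequences with $x_i=\la_i-i+1$ for $1\le i\le r$ and $y_j=j-\la'_j$ for $1\le j\le r+e^*$. Then
$$f^{\la/\mu}=\frac{|\la/\mu|!}{\prod_{u\in\la}h_\la(u)}\ \prod_{u\in\mu}\frac{[r+e(u)]}{[h_\mu(u)]}\cdot\frac1{[r]}\sum_{p=1}^r\bigl(x_p-y_{p+e(u)}\bigr).$$
\end{thm}

\begin{proof}
The tableau sum in~\eqref{eq:fschur} involves only $y_1,\dots,y_{r+e^*}$. Combine \eqref{eq:NHLF}, \eqref{eq:flat} and Lemma~\ref{lem:key}.
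\end{proof}

\begin{ex}
Let $a,b\ge2$, and let $\mu$ be $b^a$ with its corner cell removed. Build $\la=\la(\xi,\eta)$ on a rectangle with $a+c$ rows and $b+c+1$ columns, using $\xi_i=F_{2i}$ and $\eta_j=F_{2j-2}$. Since $\eta_1=0$ and $\eta_2=1$, columns $b+c$ and $b+c+1$ of $\la$ both have length $a+c$. Hence $\la/\mu$ is flat of height $a+c$, and the theorem applies with $\tau=3$. The smallest case is $(4,3,1)/(2,1)$, where it gives $5!\cdot120/576=25$.
\end{ex}

\section{Classification of infinite families}\label{sec:conv}

Here we prove Theorem~\ref{thm:conv}. The main work is the implication $(1)\Rightarrow(3)$.

\subsection{The easy implications}
Assume (3). Then (2) follows from the descriptions in Section~\ref{sec:multi}. The number $\tau\ge2$ is rational, because $(\xi_4-\xi_3)+(\xi_2-\xi_1)=\tau(\xi_3-\xi_2)$.

Assume (2). By Theorem~\ref{thm:main} and~\eqref{eq:avg}, the function $Z$ is a product of four expressions
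$$\prod_{i=1}^a\prod_{j=1}^b\psi(L\pm i\pm j),$$
where $L$ is an affine form in $a,b,c,k,l$. Since $Z>0$, no factor that occurs is zero, and we may take $\psi$ to be positive. Choose $\Psi>0$ with $\Psi(s+1)\Psi(s-1)=\psi(s)\Psi(s)^2$. Each double product telescopes to a ratio of four values of $\Psi$ at affine forms. This gives~(1).

\subsection{Difference operators}
Let $F$ be a function of product type in two variables, and let $\sS,\sT$ be the unit shifts in the first and second variable. A function of one linear form is annihilated by $\sS^p\sT^{p'}-1$, for a primitive vector $(p,p')$ in the kernel of the form. Hence
\begin{equation}\label{eq:D}
\cD\log F=0,\qquad \cD=\prod_{(p,p')\in\Sigma}\bigl(\sS^p\sT^{p'}-1\bigr),
\end{equation}
wherever all the values involved are defined. Here $\Sigma$ is a finite set of pairwise non-parallel primitive vectors. Enlarging $\Sigma$, we assume that it contains $(1,0)$, $(0,1)$ and $(-1,1)$. If $F$ is obtained from a function of product type by fixing some further variables, then $\cD$ can be chosen independently of their values.

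\begin{lemma}\label{lem:rec}
Let $(u_k)_{k\ge1}$ and $(v_l)_{l\ge1}$ be strictly increasing real sequences with $v_l\to\infty$, and fix a sign. Suppose that $v_l\pm u_k$ is positive and of product type on a set which contains, for each $k\ge1$, all pairs $(k,l)$ with $l$ large. Then $v_{l+1}/v_l$ is bounded as $l\to\infty$, and $(u_k)$ is an exponential polynomial.
\end{lemma}

\begin{proof}
Up to a monomial, $\cD=(\sS-1)(\sT-1)E$, where $E=\sum\epsilon_{ij}\sS^i\sT^j$ is a polynomial divisible by neither $\sS$ nor~$\sT$. It is a product of binomials with $pp'\ne0$. So exactly one nonzero $\epsilon_{ij}$ has $j=0$, exactly one has $i=0$, and exactly one has the largest value of~$i$.

Put $g(k,l)=\log(1\pm u_k/v_l)$. Since $\cD$ annihilates $\log v_l$, we have $\cD g=0$. Thus, for fixed $k$, the quantity $(\sS-1)Eg(k,l)$ is independent of $l$ for large~$l$. It tends to zero as $l\to\infty$, so it is zero.

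Multiply this equation by $v_l$. Let $l\to\infty$ along a subsequence on which each of the relevant ratios $v_l/v_{l+j}$ has a limit $t_j\in[0,1]$. We obtain
\begin{equation}\label{eq:lin}
\sum_{i,j}\epsilon_{ij}\,t_j\,(u_{k+i+1}-u_{k+i})=0\qquad\text{for all }k\ge1 .
\end{equation}
If $v_{l+1}/v_l$ were unbounded, we could arrange $t_0=1$ and $t_j=0$ for $j\ge1$. Then~\eqref{eq:lin} would have a single nonzero term, which is absurd. So the ratios are bounded and all $t_j$ are positive. Now~\eqref{eq:lin} is a linear recurrence with nonzero first and last coefficients.
\end{proof}

From now on, assume (1). This assumption is symmetric under exchanging $(a,k,\xi)$ with $(b,l,\eta)$. By~\eqref{eq:small}, the function
\begin{equation}\label{eq:F}
F(k,l):=(\xi_k+\xi_{k+1})+(\eta_l+\eta_{l+1})
\end{equation}
is of product type on $k,l\ge1$. By Lemma~\ref{lem:rec}, the sequence $\xi_k+\xi_{k+1}$ is an exponential polynomial, and hence so is~$\xi_k$. The lemma also shows that $(\eta_{l+1}+\eta_{l+2})/(\eta_l+\eta_{l+1})$ is bounded, and hence so is $\eta_{l+1}/\eta_l$ as $l\to\infty$. The same holds with $\xi$ and $\eta$ exchanged.

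\subsection{A common base}

\begin{lemma}\label{lem:base}
Let $\rho\ge1$ be a limit point of $\eta_{l+1}/\eta_l$. If $\rho=1$, then $\xi_k$ is a polynomial in~$k$. If $\rho>1$, then $\xi_k$ is a Laurent polynomial in~$\rho^k$.
\end{lemma}

\begin{proof}
Write $\{N\}_t=1+t+\dots+t^{N-1}$ and $t=\eta_{l+1}/\eta_l$. For $N\ge2$, let $e_j$ be the $j$-th elementary symmetric function of $\xi_{k+1},\dots,\xi_{k+N}$. By~\eqref{eq:small},
$$Z(N-1,1,1,k,l-1)=\sum_{j=0}^{N-1}e_j\,\eta_l^{N-1-j}\,\{N-j\}_t .$$
Since $\{N\}_t=1+t\{N-1\}_t$, for fixed $(k,N)$ and $l\to\infty$ we get
$$\log Z=\log\bigl(\eta_l^{N-1}\{N\}_t\bigr)+\frac{1}{t\,\eta_l}\Bigl(e_1-\frac{e_1}{\{N\}_t}\Bigr)+O(\eta_l^{-2}).$$
Apply the operator~\eqref{eq:D} in the variables $(k,N)$; it does not depend on~$l$. It annihilates the first term, which is independent of~$k$. It also annihilates $e_1$, which is a function of $k+N$ minus a function of~$k$. Multiplying by $t\eta_l$ and letting $t\to\rho$, we obtain $\cD\bigl(e_1/\{N\}_\rho\bigr)=0$.

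Write $\cD=(\sS-1)\cD_1$, and note that $(\sS-1)e_1=\xi_{k+N+1}-\xi_{k+1}$. After shifting $k$, this gives
$$\cD_1W=0,\qquad\text{where}\quad W(k,N):=\frac{\xi_{k+N}-\xi_k}{\{N\}_\rho}\,.$$
All the sequences $W(\cdot,N)$ lie in the finite-dimensional space spanned by the shifts of $\xi$, and $\sS$ is invertible on this space. Every factor of $\cD_1$ has $p'\ne0$. So, as a Laurent polynomial in $\sT$, the operator $\cD_1$ has extreme coefficients of the form $\pm\sS^i$. Thus $N\mapsto W(\cdot,N)$ satisfies a vector linear recurrence with invertible extreme coefficients. It follows that $W(k,N)$ is an exponential polynomial in $N$, for each~$k$.

Write $\xi_k=\sum_\alpha P_\alpha(k)\alpha^k$. We have shown that, for each $k\ge1$, the sequence $\{N\}_\rho$ divides
\begin{equation}\label{eq:div}
\sum_\alpha \alpha^kP_\alpha(k+N)\,\alpha^N-\xi_k
\end{equation}
in the ring of exponential polynomials in~$N$.

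If $\rho=1$, then $N$ divides each polynomial coefficient of~\eqref{eq:div}. So $P_\alpha(k)=0$ for all $\alpha\ne1$ and all~$k$, as desired.

If $\rho>1$, then~\eqref{eq:div} is a multiple of $\rho^N-1$. So its polynomial coefficients sum to zero over each coset $\mathcal C$ of $\rho^\zz$ in~$\cc^*$. That is, $\sum_{\alpha\in\mathcal C}P_\alpha(k+N)\alpha^k$ equals $\xi_k$ if $\mathcal C=\rho^\zz$, and equals $0$ otherwise. Compare these as exponential polynomials in~$k$. We find that $P_\alpha=0$ for $\alpha\notin\rho^\zz$, and that $P_\alpha(k+N)=P_\alpha(k)$ for $\alpha\in\rho^\zz$. So all $P_\alpha$ are constants.
\end{proof}

If $\rho=1$, then $\xi_{k+1}/\xi_k\to1$, and by symmetry $\eta$ is a polynomial too.

If $\rho>1$, let $m\ge1$ be the top degree of $\xi_k$ in~$\rho^k$, so that $\xi_{k+1}/\xi_k\to\rho^m$. By symmetry, $\eta_l$ is a Laurent polynomial in $\rho^{ml}$, of some top degree $m'\ge1$. Then $\rho=\lim\eta_{l+1}/\eta_l=\rho^{mm'}$, so $m=m'=1$.

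We are thus in one of two cases:

\smallskip
(P) \ $\xi$ and $\eta$ are polynomials;

(E) \ $\xi_k=A\rho^k+C+\sum_{i\ge1}B_i\rho^{-ik}$ and $\eta_l=A'\rho^l+C'+\sum_{i\ge1}B'_i\rho^{-il}$, with finite sums and $A,A'>0$.

\subsection{Factorization}
The function $F$ in~\eqref{eq:F} is a polynomial in $k,l$ in case~(P). It is a Laurent polynomial in $s=\rho^k$, $t=\rho^l$ in case~(E). Both rings, taken over $\cc$, have unique factorization, and the shifts act on them by automorphisms.

\begin{lemma}\label{lem:fact}
Up to units, every irreducible factor of $F$ has the form $pk+p'l-\gamma$ in case {\rm(P)}, and $s^pt^{p'}-\gamma$ in case {\rm(E)}, with $p,p'\in\zz$ and $\gamma\in\cc$.
\end{lemma}

\begin{proof}
Write $\cD=\sum d_{ij}\sS^i\sT^j$. The identity $\prod(\sS^i\sT^jF)^{d_{ij}}=1$ holds on a quadrant of $\zz^2$, hence in the field of fractions.

Let $P$ be an irreducible factor of $F$, and suppose its shifts are pairwise non-associate. Let $m_{ij}$ be the multiplicity of $\sS^i\sT^jP$ in~$F$. Unique factorization gives $\cD\cdot\sum m_{ij}\sS^i\sT^j=0$. This is impossible, since $\zz[\sS^{\pm1},\sT^{\pm1}]$ is a domain. So some nonzero shift $(i,j)$ multiplies $P$ by a unit.

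In case (P), the unit is $1$, as the top homogeneous part shows. So $P$ is a polynomial in $jk-il$. In case (E), shifts preserve the set of monomials of $P$, so the unit is a constant. Then $\rho^{ip+jp'}$ takes the same value for all monomials $s^pt^{p'}$ of $P$, so their exponents lie on a line. Up to a unit, $P$ is a polynomial in one monomial. In both cases, irreducibility makes this polynomial linear.
\end{proof}

\subsection{End of the proof in case (E)}
By Lemma~\ref{lem:fact}, the Newton polygon of $F$ is a Minkowski sum of segments, so it is centrally symmetric. The monomials of $F$ are $s$ and $t$, some negative powers of $s$ or of $t$, and possibly a constant term $2(C+C')$. If negative powers of exactly one variable occur, the polygon is a triangle, which is impossible.

If no negative powers occur, the polygon must be the segment from $(1,0)$ to $(0,1)$. Then $C+C'=0$, and (3) holds with $B=B'=0$.

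If negative powers of both variables occur, the polygon is a quadrilateral whose diagonals meet at the origin. Central symmetry forces its vertices to be $(\pm1,0)$ and $(0,\pm1)$. So $F$ is a constant multiple of
$$(s-\gamma t)\bigl(1-\gamma's^{-1}t^{-1}\bigr)=s+\gamma\gamma's^{-1}-\gamma t-\gamma't^{-1}.$$
This has no constant term, so $C+C'=0$. The coefficients of $s$ and $s^{-1}$ have the same product as those of $t$ and~$t^{-1}$. In $F$ these products are $(1+\rho)(1+\rho^{-1})AB_1$ and $(1+\rho)(1+\rho^{-1})A'B_1'$. So $AB_1=A'B_1'$, and (3) holds.

\subsection{End of the proof in case (P)}
A linear factor of $F$ involving only one variable would force $\xi$ or $\eta$ to be constant. So every factor has $pp'\neq0$, and $\xi,\eta$ have the same degree~$m$. The top homogeneous part of $F$ is $Ak^m+A'l^m$ with $A,A'>0$, and it splits into real linear forms. But $Az^m+A'$ has simple roots, of which at most one is real. So $m=1$.

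Let $\delta,\delta'$ be the differences of $\xi,\eta$. It remains to show that $\delta=\delta'$. Put $\nu=\delta'/\delta$, write $\xi_i+\eta_1=\delta(i+\gamma)$, and let
$$\Pi_k=\prod_{i=1}^k(\xi_i+\eta_1),\qquad \theta_k=\prod_{i=1}^k\frac{\xi_i+\eta_2}{\xi_i+\eta_1}=\prod_{i=1}^k\frac{i+\gamma+\nu}{i+\gamma}\,.$$
The sequence $\theta_k$ increases to infinity. By~\eqref{eq:small}, for $l\ge k+2$ we have
$$\theta_l-\theta_k=\delta'\,\theta_k\,\frac{\Pi_k}{\Pi_l}\;Z(l-k-1,1,1,k,0),$$
which is of product type. By Lemma~\ref{lem:rec}, there is a recurrence $\sum_{i=0}^Mc_i\theta_{k+i}=0$ with $M\ge1$ and $c_M\ne0$. Dividing by $\theta_k$ gives an identity of rational functions of~$k$:
$$\sum_{i=0}^Mc_i\prod_{j=1}^i\frac{k+j+\gamma+\nu}{k+j+\gamma}=0 .$$
Only the last term can have a pole at $k=-M-\gamma$, so its numerator must vanish there. Hence $\nu$ is an integer. By symmetry $1/\nu$ is an integer too, so $\delta=\delta'$. This completes the proof of Theorem~\ref{thm:conv}. \qed

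\section{Classification of $q$-analogues}\label{sec:q}

Here we prove Theorem~\ref{thm:q}. Let $Y=\{q^{-\eta_j}\}$ and
$$P(q,u):=G_{a,b}\bigl(\{uq^{\xi_i}\}\,\big|\,Y\bigr).$$
By the tableau sum in~\eqref{eq:fschur}, this is a polynomial in $u$ of degree exactly $ab$, with $P(q,0)\ne0$. By~\eqref{eq:NHLF}, the shape $\la(\xi+d,\eta)/b^a$ is cyclotomic if and only if all nonzero roots of $P(q,q^d)$ are roots of unity.

\subsection{The roots are monomials}
We use the theorem of Ihara, Serre and Tate~\cite{Lang}: an irreducible curve in $(\cc^*)^2$ which contains infinitely many points whose coordinates are roots of unity is defined by a binomial.

\begin{lemma}\label{lem:mono}
Under the hypothesis of Theorem~\ref{thm:q}, all $ab$ roots of $P$ in the variable $u$ have the form $\zeta q^\gamma$, with $\zeta\in\cc^*$ and $\gamma\in\mathbb Q$.
\end{lemma}

\begin{proof}
Let $P_1$ be an irreducible factor of $P$ in $\cc[q^{\pm1},u]$ of positive degree in $u$, and suppose it has $M$ terms. It is not divisible by~$u$. For large $d$, the Laurent polynomial $P_1(q,q^d)$ has $M$ terms and at least $d-O(1)$ nonzero roots, counted with multiplicity. Each multiplicity is less than $M$, by the Vandermonde determinant. So the number of distinct nonzero roots tends to infinity with~$d$.

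For infinitely many $d$, all these roots $\omega$ are roots of unity, and each gives a point $(\omega,\omega^d)$ on the curve $P_1=0$. Hence $P_1$ is a binomial.
\end{proof}

\subsection{Multiplicities}
Write $z_+=\max(z,0)$. Below, $\deg$ denotes the degree in a rational function of a fractional power of~$q$. The difference of two distinct monomials has degree equal to the larger of their degrees.

\begin{lemma}\label{lem:mult}
Let $u_0=\zeta q^\gamma$, $X=\{u_0q^{\xi_i}\}$ and $O=X\cap Y$. The multiplicity of $u_0$ as a root of $P$ is $(|O|-c)_+$.
\end{lemma}

\begin{proof}
Suppose first that $|O|\le c$. By~\eqref{eq:syl}, we have $P(q,u_0)=G_{a,b}(X\setminus O\,|\,Y\setminus O)$. List both sets by decreasing degree, and use the tableau sum in~\eqref{eq:fschur}. Since the sets are disjoint, the term of $T$ has degree
$$\sum_{v\in b^a}\max\bigl(\deg x_{T(v)},\,\deg y_{T(v)+e(v)}\bigr).$$
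This is strictly decreasing in each entry of~$T$. So the tableau $T(i,j)=i$ is the unique term of top degree, and $P(q,u_0)\ne0$.

Now suppose that $|O|>c$, and put $u=u_0(1+\varepsilon)$ in~\eqref{eq:syl}. The term indexed by $J$ vanishes to order $|O\setminus J|$ in~$\varepsilon$. This is at least $|O|-c$, with equality exactly when $J\subseteq O$. We must show that the leading coefficients of the terms with $J\subseteq O$ do not cancel. The one indexed by $J$ has degree
$$\sum_{x\in X\setminus J}\Bigl(\,\sum_{y\in Y}\max(\deg x,\deg y)-\sum_{x'\in J}\max(\deg x,\deg x')\Bigr).$$
Let $z_1<\dots<z_c$ be the degrees of the elements of $J$, and put
$$\Theta(z)=\sum_{x\in X}\max(z,\deg x)+\sum_{y\in Y}\max(z,\deg y).$$
Since $\sum_{i,j}\max(z_i,z_j)=\sum_i(2i-1)z_i$, the degree above equals
$$\mathrm{const}-\sum_{i=1}^c\bigl(\Theta(z_i)-(2i-1)z_i\bigr),$$
with a constant independent of~$J$.

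Let $o_1<o_2<\cdots$ be the degrees of the elements of $O$, so that $z_i\ge o_i$. To the right of $o_i$, the function $\Theta$ has slope at least $2i$, because each element of $O$ is counted twice. So $\Theta(z)-(2i-1)z$ is strictly increasing on $[o_i,\infty)$. Therefore the top degree is attained only when $z_i=o_i$ for all $i$, and there is no cancellation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:q}}
Let $\nu(s)$ be the number of pairs $(i,j)$ with $\xi_i+\eta_j=s$. In Lemma~\ref{lem:mult}, the set $O$ is empty unless $u_0=q^{-s}$ for an integer $s$, and then $|O|=\nu(s)$. So Lemmas~\ref{lem:mono} and~\ref{lem:mult} give
\begin{equation}\label{eq:pollard}
\sum_s\bigl(\nu(s)-c\bigr)_+=ab .
\end{equation}

Label the rows of $R=(b+c)^{a+c}$ by the elements of $\xi$ in decreasing order, and its columns by the elements of $\eta$ in increasing order. Label each cell by the sum of its row and column labels. Then labels strictly increase along any path with steps up and right.

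The complement in $R$ of an excited diagram $D$ of $R/b^a$ is a union of $c$ such paths (\cite{Kre}, see \cite[\S2.8]{MPP3}). So $D$ contains each label $s$ at least $(\nu(s)-c)_+$ times. Since $|D|=ab$, equation~\eqref{eq:pollard} forces equality for every~$s$. Thus all excited diagrams carry the same multiset of labels, and an excited move preserves the label of the moving cell.

Let $g_i$ be the gap between the labels of rows $i$ and $i+1$, and let $g'_j$ be the gap between the labels of columns $j$ and $j+1$. While $b^a$ is pushed to the opposite corner of $R$, each of its cells $(i,j)$ makes $c$ moves. Hence
$$g_{i+t}=g'_{j+t}\qquad\text{for all } 1\le i\le a,\quad 1\le j\le b,\quad 0\le t<c .$$
If $a\ge2$, this gives $g_{1+t}=\dots=g_{a+t}$ for each $0\le t<c$. Consecutive blocks overlap, so all the $g_i$ are equal, and then all the $g'_j$ have the same value. The case $b\ge2$ is symmetric. \qed

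\section{Final remarks}\label{sec:fin}

\subsection{Historical notes}\label{ss:hist}
For generic parameters, Lemma~\ref{lem:key} is the Schur case of the principal evaluation of Okounkov's $BC$-type interpolation polynomials~\cite{Oko}. That evaluation is contained in the bulk branching rule of Rains \cite[\S3]{Rai}. For rectangles, the lemma amounts to the $q$-Racah weighted count of boxed plane partitions by Borodin, Gorin and Rains~\cite{BGR}.

Rains observed that this count is also a specialization of $G_{a,b}$, see \cite[\S9.6]{MPP3}. There the parameters serve as weights on tilings. The step taken here is to require that they be the hook-lengths of a partition.

The recurrence~\eqref{eq:rec} is the one in Leonard's characterization of the $q$-Racah polynomials~\cite{Leo}, and Theorem~\ref{thm:conv} is a statement in the same spirit. Equation~\eqref{eq:pollard} is the equality case, over $\zz$, of Pollard's inequality for sumsets~\cite{Pol}. The extremal pairs modulo a prime were determined in~\cite{NOOS}, so the last step of Section~\ref{sec:q} is only a short proof of a known fact.

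\subsection{The hypotheses in the converse theorems}\label{ss:hyp}
In Theorem~\ref{thm:q}, the case $c=0$ gives a disjoint union of two straight shapes, which is always cyclotomic. For $a=b=1$, the sets $\xi=\{1,2,5,6\}$ and $\eta=\{0,1,4,5\}$ give
$$P(q,u)=(1+q)(1+q^4)(uq-q^{-5}),$$
so this shape is cyclotomic for every~$d$.

In Theorem~\ref{thm:conv}, the parameter $k$ cannot be dropped. Take $\xi_i=F_{2i-1}$ and $\eta_j=F_{4j+1}$, which violate~(3). Every initial segment of $\xi$ is a reordering of consecutive terms of $(F_{4p+1})_{p\in\zz}$. So Theorem~\ref{thm:main} applies with $\tau=7$, and gives a product formula for $Z(a,b,c,0,l)$.

\subsection{What remains open}
One would ultimately like a list of all skew shapes with product formulas. Our converse theorems fall short of this in two ways.

First, they assume that the inner shape is a rectangle. They say nothing about other flat shapes, about shifted shapes, or about the non-rectangular family of Kim and Yoo~\cite{KY}, whose formula has an extra polynomial factor.

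Second, they concern families and do not exclude sporadic shapes. In particular, we do not know whether Theorem~\ref{thm:q} remains true when ``infinitely many $d$'' is replaced by ``some~$d$''.

\end{document}
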